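\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[subsection]{Setting}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathsf k}
\newcommand{\Po}{\mathsf P}
\newcommand{\qand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\slant}{slant}
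\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\chr}{char}

\title[Maximal shifts for general quadrics]{Maximal shifts for rings defined by general quadrics and a conjecture of Fr\"oberg and L\"ofwall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fr\"oberg and L\"ofwall conjectured a formula for the Hilbert series of a generic Lie superalgebra with $n$ odd generators and $r$ quadratic relations. The open range is $n^2/4<r<(n^2-1)/3$. In characteristic different from two we prove the conjecture for all but $O(n^{12/7})$ values of $r$. In characteristic two we show that it fails throughout this range, and we find the correct series for almost all $r$. We deduce the Poincar\'e series and all maximal shifts of the residue field of a ring defined by $N$ general quadrics, for almost all $N$ between $n^2/6$ and $n^2/4$. Asymptotically, rate and slant are step functions of $N/n^2$, with jumps at the points $\frac14\big(1-\tan^2\frac{\pi}{2d}\big)$.
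\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an infinite field and $R=\kk[x_1,\dots,x_n]/I$ a standard graded algebra. Set $\beta_{i,j}=\dim_\kk\Tor_i^R(\kk,\kk)_j$. The $i$th \emph{maximal shift} $t_i(R)$ is the largest $j$ with $\beta_{i,j}\ne0$. Two invariants that go back to Backelin \cite{Ba} measure the growth of these numbers:
\[
\rate(R)=\sup_{i\ge2}\frac{t_i(R)-1}{i-1}\qand \slant(R)=\sup_{i\ge1}\frac{t_i(R)}{i}\,.
\]
Each of them equals $1$ exactly when $R$ is Koszul. This paper concerns the case where $I$ is generated by $N$ general quadrics.

Fr\"oberg and L\"ofwall \cite[Theorem 7.1]{FL02} proved that quadrics with algebraically independent coefficients define a Koszul algebra if and only if $N\le n$ or $N\ge n^2/4+n/2$. Limbu, \c{S}ega and Vraciu \cite{LSV} set out to describe rate and slant between these bounds. They found the values $3/2$ and $4/3$ for $N$ between roughly $n^2/6$ and $(\sqrt2-1)n^2/2$, see \cite[Proposition 5.7]{LSV}. They also showed that both invariants tend to $1$ when $N$ stays at a fixed distance below $n^2/4+n/2$, see \cite[Corollary 5.9]{LSV}, but this result assumes a conjecture of Fr\"oberg and L\"ofwall.

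The conjecture is about the Koszul dual of $R$. This is the enveloping algebra of a Lie superalgebra $L$ with $n$ odd generators and $r=\binom{n+1}2-N$ quadratic relations. Define integers $e_j=e_j(n,r)$ by
\begin{equation}\label{e:ej}
\prod_{j\text{ odd}}(1+z^j)^{e_j}\prod_{j\text{ even}}(1-z^j)^{-e_j}=\frac1{1-nz+rz^2}\,.
\end{equation}

\begin{conjecture}[{\cite[Conjecture 3]{FL25}, compare \cite[Conjecture 7.6]{FL02}}]\label{conj}
If $L$ is generic, then $\dim_\kk L_j=e_j$ as long as $e_1,\dots,e_j$ are positive, and $L_j=0$ otherwise.
\end{conjecture}

No restriction on the characteristic is made in \cite{FL25}. The conjecture is proved there for $r\le n^2/4$, where $R$ is Koszul, and for $r\ge(n^2-1)/3$, where $L_3=0$ by a theorem of Hochster and Laksov \cite{HL}. About $n^2/12$ values of $r$ lie in between. We settle almost all of them. Set
\[
c_d=\frac1{4\cos^2(\pi/2d)}\,,\qquad\text{so that}\qquad \tfrac13=c_3>c_4>c_5>\cdots\longrightarrow\tfrac14\,,
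\]
and consider, for $d\ge4$, the range
\begin{equation}\label{e:range}
c_d\,n^2+3\sqrt d\,n^{3/2}\ \le\ r\ \le\ c_{d-1}\,n^2-3n^{3/2}.
\end{equation}
These ranges contain all but $O(n^{12/7})$ of the integers between $n^2/4$ and $n^2/3$. Our main results are as follows.
\begin{enumerate}
\item If $\chr\kk\ne2$ and \eqref{e:range} holds, then Conjecture \ref{conj} is true, and $L_d=0$ (Theorem \ref{t:series}).
\item If $\chr\kk=2$, then the conjecture is false for every $r$ with $n^2/4<r<(n^2-1)/3$ (Proposition \ref{p:char2}). Theorem \ref{t:series} gives the correct series when \eqref{e:range} holds.
\item In any characteristic, if \eqref{e:range} holds, then the Poincar\'e series of $\kk$ over $R$ is an explicit rational function, and (Theorem \ref{t:shifts})
\[
t_i(R)=i+\Big\lfloor\frac i{d-1}\Big\rfloor,\qquad \rate(R)=1+\frac1{d-2}\,,\qquad \slant(R)=1+\frac1{d-1}\,.
\]
\end{enumerate}
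In particular, \cite[Corollary 5.9]{LSV} holds unconditionally (Corollary \ref{c:one}). We do not prove the conjecture for $r$ in the gaps between the ranges \eqref{e:range}; Remark \ref{r:gaps} records what our results give there.

The associative counterpart of Conjecture \ref{conj} goes back to Anick \cite{An2}. The closest result we know is due to Iyudu and Shkarin \cite{IS}: asymptotically, $n^2/\big(4\cos^2\frac\pi{d+1}\big)$ quadratic relations are necessary and sufficient to make an associative algebra vanish in degree $d$. That theorem does not apply here, because Lie relations are symmetric tensors, and indeed the thresholds are different. For ordinary Lie algebras, nilpotent examples with about $n^2/4$ relations were constructed by Wisliceny \cite{Wi}.

To prove (1) we split the generators into blocks and put generic relations between each pair of blocks. The relations that involve one block then form a generic module presentation over the algebra on the other blocks. The main step is Lemma \ref{l:pencil}. It produces a module on two generators whose part in positive degrees is a direct sum of modules with such presentations. This permits an induction on the degree, governed by the recursion $\xi\mapsto c/(1-\xi)$. The same recursion occurs for generic chains of tensor products in \cite{Mo}, and the idea of specializing one tensor factor at a time is also found in \cite{HLSZ}. Section \ref{s:blocks} contains the induction, Section \ref{s:series} applies it to $L$, and Section \ref{s:shifts} returns to $R$.

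\section{Preliminaries}

Let $V$ be a vector space of dimension $n\ge2$, placed in degree $1$, and let $T$ be its tensor algebra. We write
\[
[x,y]=xy-(-1)^{|x||y|}yx\qand[x_1,\dots,x_j]=[[x_1,\dots,x_{j-1}],x_j].
\]
The Hilbert series of a graded vector space $M$ is denoted $M(z)$.

\begin{chunk}\label{lie}
The free Lie superalgebra $F$ on $V$ is the smallest graded subspace of $T$ that contains $V$ and is closed under brackets and under squares of odd elements. Its component $F_2$ is the space of symmetric tensors, and is spanned by the squares $v^2$ with $v\in V$.

A subspace $W\subseteq F_2$ of dimension $r$ defines a Lie superalgebra $L$, namely the quotient of $F$ by the ideal generated by $W$. Here ideals are closed under squares of odd elements. The enveloping algebra of $L$ is $A=T/(W)$. The Poincar\'e--Birkhoff--Witt theorem gives $A(z)=\Exp L(z)$, where $\Exp\big(\sum e_jz^j\big)$ stands for the left side of \eqref{e:ej}. See \cite[Section 10.1]{Av} and \cite[Section 2]{FL25}.

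Let $B_j$ be the span of the brackets $[v_1,\dots,v_j]$ with $v_i\in V$. For $j\ge2$, let $J_j$ be the span of the brackets $[w,v_3,\dots,v_j]$ with $w\in W$. Set $B=\bigoplus B_j$ and $J=\bigoplus J_j$. We have the identities
\begin{equation}\label{e:jacobi}
[x,[y,y']]=[x,y,y']\pm[x,y',y]\qand [x,y^2]=[x,y,y]\quad\text{for $y$ odd}.
\end{equation}
They show that $[B,B]\subseteq B$, that $[J,B]\subseteq J$, and that $J_j\subseteq B_j$ for $j\ge3$. By induction and anticommutativity they also show that $[v_1,\dots,v_j]$ is a linear combination of brackets $[v_{\sigma(1)},\dots,v_{\sigma(j)}]$, where $\sigma$ runs over the permutations with any prescribed value of $\sigma(1)$.
\end{chunk}

\begin{lemma}\label{l:squares}
Let $j\ge3$. If $\chr\kk\ne2$ or $j\not\equiv2\pmod4$, then $L_j=B_j/J_j$. Otherwise
\[
\dim L_j=\dim B_j/J_j+\dim L_{j/2}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{e:jacobi}, $F$ is spanned by $B$ and the squares of odd elements of $B$. Likewise, the ideal generated by $W$ is spanned by $J$ and the squares of odd elements of $J$. Such squares have degree $2$ modulo $4$, and $y^2=\frac12[y,y]$ when $\chr\kk\ne2$. This proves the first assertion.

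Assume that $\chr\kk=2$ and $j=2h$ with $h\ge3$ odd. Then $B$ is the ordinary free Lie algebra on $V$, with enveloping algebra $T$. Choose a basis of $B_h$ that extends a basis of $J_h$. By the Poincar\'e--Birkhoff--Witt theorem, the squares of its elements are linearly independent modulo $B_j$. Since $(y+y')^2=y^2+y'^2+[y,y']$, these squares span $F_j$ modulo $B_j$. For the same reason, the squares of the basis elements of $J_h$ span the degree $j$ part of the ideal modulo $J_j$. The formula follows.
\end{proof}

\begin{chunk}
There is an exact sequence of graded right $A$-modules
\begin{equation}\label{e:complex}
0\to K\to W\otimes A\xrightarrow{\ \partial\ }V\otimes A\to A\to\kk\to0\,,
\end{equation}
in which $W$ has degree $2$, the map $\partial$ is induced by $W\subseteq V\otimes V$ and multiplication, and $K=\Ker\partial$. Hence
\begin{equation}\label{e:euler}
A(z)(1-nz+rz^2)=1+K(z).
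\end{equation}
\end{chunk}

\begin{definition}
We say that $W$ is \emph{$d$-free} if $K_j=0$ for all $j\le d$. For $d\ge3$, we say that $W$ is \emph{$d$-nil} if $J_d=B_d$.
\end{definition}

The first condition is a truncated form of Anick's strong freeness \cite{An1}. The second one passes to larger subspaces $W$ and to larger values of $d$.

\begin{lemma}\label{l:open}
If $W$ is $(d-1)$-free, then $\dim L_j=e_j$ for $j<d$, and $\dim L_d=e_d+\dim K_d$. Being $d$-free and being $d$-nil are open conditions on the Grassmannian of $r$-dimensional subspaces of $F_2$.
\end{lemma}

\begin{proof}
If $W$ is $(d-1)$-free, then \eqref{e:euler} gives
\[
A(z)\equiv\frac1{1-nz+rz^2}+(\dim K_d)z^d\pmod{z^{d+1}},
\]
and the first assertion follows from $A(z)=\Exp L(z)$. The congruence also shows that, on the $(d-1)$-free locus, $\dim K_d$ differs by a constant from the upper semicontinuous function $\dim A_d$. So the $d$-free locus is open by induction. Finally, $W$ is $d$-nil when the natural map $W\otimes V^{\otimes(d-2)}\to B_d$ is surjective, which is an open condition.
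\end{proof}

\begin{chunk}\label{general}
A property holds for \emph{general} $W$ if it holds on a nonempty open subset of the Grassmannian. The open sets in Lemma \ref{l:open} are defined over the prime field. To show that one of them is nonempty, it is therefore enough to find a single example over an extension of $\kk$. In that case the set contains every $W$ spanned by relations with algebraically independent coefficients. These relations realize the generic Hilbert series of \cite{FL25}.
\end{chunk}

\begin{lemma}\label{l:notfree}
Let $d\ge3$ and $r<\binom{n+1}2$. Then $A_j\ne0$ for all $j\ge0$. If a general subspace of dimension $r-1$ is $d$-nil, then no subspace of dimension $r$ is $d$-free.
\end{lemma}

\begin{proof}
Since $L_1$ and $L_2$ are nonzero, $A(z)\ge(1+z)/(1-z^2)$ coefficientwise.

Suppose that some subspace of dimension $r$ is $d$-free. By Lemma \ref{l:open} and the irreducibility of the flag variety, we can choose $W=W'\oplus\kk f$ such that $W$ is $d$-free and $W'$ is $d$-nil. Let $D$ be the natural map $T_{\ge1}=V\otimes T\to V\otimes A$. For $g\in(W)$ and $v\in V$ we have $D(vg)=0$, and so $D([g,v])=D(g)v$. It follows that
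\[
D([w,v_3,\dots,v_d])=\partial(w\otimes v_3\cdots v_d)\quad\text{for all } w\in W.
\]
Each bracket $[f,v_3,\dots,v_d]$ is a combination of such brackets with $w\in W'$. Hence $\partial(f\otimes A_{d-2})\subseteq\partial(W'\otimes A_{d-2})$. Since $A_{d-2}\ne0$, we get $K_d\ne0$, a contradiction.
\end{proof}

\section{Modules over block algebras}\label{s:blocks}

In this section we construct the examples that will be used through \ref{general}. We may thus assume that $\kk$ has infinite transcendence degree over its prime field.

\begin{setting}\label{blocks}
Let $\Lambda$ be a finite set, whose elements we call \emph{colors}, and let $V=\bigoplus_{a\in\Lambda}V_a$. For each pair of distinct colors $a,b$, fix a vector space $W_{ab}=W_{ba}$ of dimension $w_{ab}$ and linear maps
\[
\phi_{ab}\colon W_{ab}\to V_a\otimes V_b\qand\phi_{ba}\colon W_{ab}\to V_b\otimes V_a
\]
that differ by the exchange of the two tensor factors. We fix bases and assume that the matrix entries, taken for one map from each pair, are algebraically independent over the prime field. We assume $w_{ab}\le\dim V_a\dim V_b$, so that the maps are injective. The maps $\phi_{ab}+\phi_{ba}$ then embed
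\[
W=\bigoplus_{\{a,b\}}W_{ab}
\]
into $F_2$. We call $A=T/(W)$ a \emph{block algebra}.

The algebra $A$ is graded by $\mathbb N^\Lambda$. For $C\subseteq\Lambda$, we let $A_C$ denote the component spanned by the words that use each color of $C$ exactly once and no other color. We let $A^{(a)}$ denote the block algebra obtained by omitting the color $a$.
\end{setting}

\begin{definition}
A \emph{presentation} $\pi$ over $A$ consists of a vector space $E$ and linear maps $P_b\to E\otimes V_b$ for $b\in\Lambda$. We say that it has $\dim E$ generators and $\dim P_b$ relations of color $b$. Multiplication in $A$ yields a map of right modules
\[
\delta_\pi\colon\bigoplus_{b}P_b\otimes A\to E\otimes A.
\]
We say that $\pi$ is \emph{injective through degree $s$} if $\bigoplus_bP_b\otimes A_{j-1}\to E\otimes A_j$ is injective for $1\le j\le s$. We say that $\pi$ is \emph{surjective on $C$} if $\bigoplus_{b\in C}P_b\otimes A_{C\smallsetminus b}\to E\otimes A_C$ is surjective.
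\end{definition}

Both properties are preserved by direct sums. The first one is preserved by discarding relations, and the second one by adding relations.

For each color $a$, let $q_a\colon V_a\to Y_a$ be the projection onto a subset of the coordinates. The maps
\[
(q_a\otimes1)\phi_{ab}\colon W_{ab}\to Y_a\otimes V_b\,,\qquad b\ne a,
\]
form a presentation $\rho_a$ over $A^{(a)}$. We also regard it as a presentation over $A$ with no relations of color $a$. When $Y_a=V_a$ we denote it by $\sigma_a$.

\begin{lemma}\label{l:generic}
Suppose that some presentation over $A^{(a)}$, with $\dim Y_a$ generators and $w_{ab}$ relations of each color $b\ne a$, is injective through degree $s$ (respectively, surjective on $C$). Then $\rho_a$ has the same property, as a presentation over $A$.
\end{lemma}

\begin{proof}
The algebra $A^{(a)}$ is defined over the subfield $\kk'$ generated by the entries of the maps $\phi_{bb'}$ with $b,b'\ne a$. Either property is expressed by the nonvanishing of minors, which are polynomials over $\kk'$ in the entries of the presentation. The entries of $\rho_a$ are algebraically independent over $\kk'$. Hence $\rho_a$ has the property over $A^{(a)}$.

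Surjectivity on $C$ carries over to $A$, since $a\notin C$ and so $A_C=A^{(a)}_C$. For injectivity, observe that $A^{(a)}\to A$ is a map of connected graded Hopf algebras, split by setting $V_a=0$. Thus $A$ is a graded free left $A^{(a)}$-module, by \cite[Theorem 4.4]{MM}. The map $\delta_{\rho_a}$ over $A$ is therefore a direct sum of copies of the map over $A^{(a)}$, shifted to higher or equal degrees.
\end{proof}

We now come to the main construction. Choose distinct scalars $\lambda_a\in\kk$ for $a\in\Lambda$, and consider the surjective maps
\[
Q_a\colon\kk^2\otimes V_a\to Y_a\,,\qquad(\alpha,\beta)\otimes v\mapsto(\alpha+\lambda_a\beta)\,q_a(v).
\]
The inclusions of the subspaces $P_a=\Ker Q_a$ into $\kk^2\otimes V_a$ form a presentation $\pi$ over $A$. It has two generators and $2\dim V_a-\dim Y_a$ relations of color $a$.

\begin{lemma}\label{l:pencil}
With this notation, the following hold.
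\begin{enumerate}
\item If every $\rho_a$ is injective through degree $s$, then $\pi$ is injective through degree $s+1$.
\item If $C\ne\emptyset$ and $\rho_a$ is surjective on $C\smallsetminus a$ for every $a\in C$, then $\pi$ is surjective on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The free module $G=\kk^2\otimes V\otimes A$ has the two submodules
\[
G'=\bigoplus_aP_a\otimes A\qand G''=\kk^2\otimes\partial(W\otimes A).
\]
By \eqref{e:complex} we have $G/G''=\kk^2\otimes A_{\ge1}$, and the map $G'\to G/G''$ is $\delta_\pi$. Hence
\[
\Ker\delta_\pi=G'\cap G''\qand(\Coker\delta_\pi)_{\ge1}=G/(G'+G'').
\]
On the other hand, the maps $Q_a$ identify $G/G'$ with $\bigoplus_aY_a\otimes A$. Consider the composition
\[
\Psi\colon\kk^2\otimes W\otimes A\xrightarrow{\ 1\otimes\partial\ }G\longrightarrow\bigoplus_aY_a\otimes A.
\]
Its cokernel is $G/(G'+G'')$, and its kernel maps onto $G'\cap G''$.

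For $x\in W_{ab}$, the element $\Psi((\alpha,\beta)\otimes x\otimes1)$ has only two components, namely
\[
(\alpha+\lambda_a\beta)(q_a\otimes1)\phi_{ab}(x)\in Y_a\otimes A
\qand
(\alpha+\lambda_b\beta)(q_b\otimes1)\phi_{ba}(x)\in Y_b\otimes A.
\]
Since $\lambda_a\ne\lambda_b$, the forms $\alpha+\lambda_a\beta$ and $\alpha+\lambda_b\beta$ are coordinates on $\kk^2$. They split $\kk^2\otimes W_{ab}$ into two copies of $W_{ab}$. The first copy maps to $Y_a\otimes A$ by $\delta_{\rho_a}$, and the second one maps to $Y_b\otimes A$ by $\delta_{\rho_b}$. Therefore
\[
\Psi\cong\bigoplus_{a\in\Lambda}\delta_{\rho_a}\,,
\]
where $Y_a$ is given the multidegree of $V_a$. Reading this isomorphism in total degrees at most $s+1$ gives (1). Reading it in multidegree $C$ gives (2).
\end{proof}

\begin{proposition}\label{p:induction}
Let $d\ge3$, let $m>0$ be even, and let $y_1,\dots,y_d$ be integers between $0$ and $m/2$, with $y_1=0$ and $y_d=m/2$.
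\begin{enumerate}
\item If $\dim V_a\ge m$ and $w_{ab}\le2y_{s+1}(m-y_s)$ for all $a\ne b$ and $1\le s<d$, then $W$ is $d$-free.
\item If $\dim V_a=m$ and $w_{ab}\ge2y_{s+1}(m-y_s)$ for all $a\ne b$ and $1\le s<d$, then each $\sigma_a$ is surjective on every set of $d-1$ colors different from $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi^s$ and $\rho_a^s$ be the presentations obtained by taking $\dim Y_a=2y_s$ for all $a$. Call a presentation \emph{$s$-good} if, in case (1), it is injective through degree $s$, and, in case (2), it is surjective on every set of $s$ colors. For $\rho_a^s$ only sets of colors not containing $a$ are considered. We prove that $\pi^s$ is $s$-good by induction on $s$, for all block algebras that satisfy the hypotheses. The hypotheses pass from $A$ to $A^{(a)}$.

For $s=1$ we have $P_a=\kk^2\otimes V_a$, so $\delta_{\pi^1}$ is bijective in degree $1$. Assume the claim for some $s<d$, and fix a color $a$. Over $A^{(a)}$, the direct sum of $y_{s+1}$ copies of $\pi^s$ is $s$-good. It has $2y_{s+1}$ generators and
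\[
2y_{s+1}(\dim V_b-y_s)
\]
relations of color $b$. This number is at least $w_{ab}$ in case (1), and at most $w_{ab}$ in case (2). After discarding or adding relations, we obtain an $s$-good presentation with exactly $w_{ab}$ relations of each color $b$. By Lemma \ref{l:generic}, $\rho_a^{s+1}$ is $s$-good. By Lemma \ref{l:pencil}, $\pi^{s+1}$ is $(s+1)$-good.

The last step of the induction shows that each $\rho_a^d$ is $(d-1)$-good. In case (2) we have $\rho_a^d=\sigma_a$, and we are done. In case (1), the map $\delta_{\rho_a^d}$ factors through $\delta_{\sigma_a}$, so $\sigma_a$ is injective through degree $d-1$. The map $\partial$ is the composition
\[
\bigoplus_{\{a,b\}}W_{ab}\otimes A\longrightarrow\bigoplus_a\bigoplus_{b\ne a}W_{ab}\otimes A\xrightarrow{\ \bigoplus\delta_{\sigma_a}\ }\bigoplus_aV_a\otimes A,
\]
where the first map embeds each $W_{ab}\otimes A$ diagonally. Hence $\partial$ is injective in degrees at most $d$.
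\end{proof}

The next lemma explains the numbers $c_d$.

\begin{lemma}\label{l:numbers}
For $d\ge3$ and $m>0$ even, there are integers $y_1,\dots,y_d$ as in Proposition \ref{p:induction} with
\[
2c_dm^2-2m\ \le\ 2y_{s+1}(m-y_s)\ \le\ 2c_dm^2+m\quad\text{for } 1\le s<d.
\]
\end{lemma}

\begin{proof}
Set $\theta=\pi/2d$. For $1\le s\le d$ set
\[
\xi_s=\frac{\sin(s-1)\theta}{2\cos\theta\,\sin s\theta}=\frac{1-\tan\theta\cot s\theta}2\,,
\qquad\text{so that}\qquad
1-\xi_s=\frac{\sin(s+1)\theta}{2\cos\theta\,\sin s\theta}\,.
\]
Then $0=\xi_1<\dots<\xi_d=1/2$ and $\xi_{s+1}(1-\xi_s)=c_d$. Take $y_s=\lfloor m\xi_s\rfloor$. We get
\begin{align*}
2y_{s+1}(m-y_s)&\ge2m\xi_{s+1}(m-y_s)-2(m-y_s)\ge2c_dm^2-2m,\\
2y_{s+1}(m-y_s)&\le2m\xi_{s+1}(m-m\xi_s+1)\le2c_dm^2+m.\qedhere
\end{align*}
\end{proof}

\section{The Hilbert series of a generic Lie superalgebra}\label{s:series}

We first show that the two conditions of Section 2 have the same threshold $c_dn^2$, up to terms of lower order. We use throughout that $1/4<c_d\le1/3$ for $d\ge3$.

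\begin{theorem}\label{t:free}
If $d\ge3$ and $1\le r\le c_dn^2-3n^{3/2}$, then a general subspace $W\subseteq F_2$ of dimension $r$ is $d$-free.
\end{theorem}

\begin{proof}
The hypothesis forces $\sqrt n>9$. Let $m$ be the even integer with $\sqrt n\le m<\sqrt n+2$, so that $10\le m\le\frac{11}9\sqrt n$. Set $\ell=\lfloor n/m\rfloor$ and $w=\lfloor2c_dm^2-2m\rfloor>0$. Since $0<n-2m<(\ell-1)m<n$, we have
\begin{align*}
\binom\ell2w&\ge\frac{(\ell-1)^2}2\,(2c_dm^2-2m-1)\ge c_d(n-2m)^2-\frac{n^2}{m^2}\Big(m+\frac12\Big)\\
&\ge c_dn^2-\frac43nm-\frac{21}{20}\,\frac{n^2}m\ge c_dn^2-3n^{3/2}\ge r.
\end{align*}
Split $V$ into $\ell$ blocks of dimension at least $m$, and choose integers $0\le w_{ab}\le w$ with sum $r$. The resulting $W$ is $d$-free by Proposition \ref{p:induction}(1) and Lemma \ref{l:numbers}. Now apply \ref{general}.
\end{proof}

\begin{theorem}\label{t:nil}
If $d\ge3$ and $c_dn^2+3\sqrt d\,n^{3/2}\le r<\binom{n+1}2$, then a general subspace $W\subseteq F_2$ of dimension $r$ is $d$-nil, and no subspace of dimension $r$ is $d$-free.
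\end{theorem}

\begin{proof}
By \ref{general} and Lemma \ref{l:notfree}, it suffices to find a $d$-nil subspace of dimension at most $r-1$. We may construct it on more than $n$ generators, because the image of a $d$-nil subspace under a surjection of the spaces of generators is $d$-nil.

The hypothesis forces $n>16d$. Set $\mu=\sqrt{n/d}$, so that $4<\mu<n/12$. Let $m$ be the even integer with $\mu\le m<\mu+2$. Then $4<m<\frac32\mu<n/8$. Set $\ell=\lceil n/m\rceil$ and $n'=\ell m$, so that $n\le n'<n+m<\frac98n$. Consider the block algebra $A$ with $\ell$ blocks of dimension $m$ and
\[
w_{ab}=w=\lceil2c_dm^2+m\rceil\le m^2.
\]
Let $W$ be its space of relations.

We first claim that $[v_1,\dots,v_d]\in J_d$ when $v_1,\dots,v_d$ lie in distinct blocks. The rule $y\cdot v=[y,v]$ makes $(B+J)/J$ a right $T$-module. By \eqref{e:jacobi}, an element $f\in W$ acts by $y\mapsto[y,f]$, and $[B,W]\subseteq J$. So $(B+J)/J$ is a right $A$-module. Let $a$ be the color of $v_1$, and consider the $A$-linear map
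\[
V_a\otimes A\to(B+J)/J,\qquad v\otimes x\mapsto v\cdot x.
\]
For $f\in W_{ab}$, it sends $\phi_{ab}(f)$ to the class of $\phi_{ab}(f)+\phi_{ba}(f)\in W$. It therefore vanishes on the image of $\delta_{\sigma_a}$. By Proposition \ref{p:induction}(2) and Lemma \ref{l:numbers}, this image contains $v_1\otimes v_2\cdots v_d$. The claim follows.

To deal with repeated colors we add a few relations. Identify each block with $\kk^m$, and write $u_a$ for the copy of $u\in\kk^m$ in $V_a$. Let $W^+$ be spanned by $W$ and the elements
\begin{equation}\label{e:extra}
\sum_{a\in\Lambda}p(\lambda_a)\,[u_a,v_b]\,,
\end{equation}
where $b\in\Lambda$, $u,v\in\kk^m$, and $p$ is a polynomial of degree at most $d-2$. Let $J^+$ be the space $J$ associated with $W^+$.

We show that a bracket of $d$ letters, each taken from a block, lies in $J^+_d$. We use descending induction on the size of the set $C$ of its colors. The case $|C|=d$ is the claim above. If $|C|<d$, then some color $a$ occurs at least twice. By \ref{lie}, we may assume that the bracket has the form $[u_a,v_b,\dots]$. Choose $p$ of degree at most $d-2$ with $p(\lambda_a)=1$ and $p(\lambda_{a'})=0$ for $a'\in C\smallsetminus a$. Then \eqref{e:extra} gives
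\[
[u_a,v_b,\dots]\equiv-\sum_{a'\notin C}p(\lambda_{a'})\,[u_{a'},v_b,\dots]\pmod{J_d^+}.
\]
The color $a$ still occurs in each bracket on the right, so each of them has $|C|+1$ colors. This completes the induction, and $W^+$ is $d$-nil.

It remains to count relations. We have $w\le2c_dm^2+\frac32m$ and $c_dn'^2\le c_dn^2+\frac98nm$. Thus
\begin{align*}
\dim W^+&\le\binom\ell2w+(d-1)\ell m^2\le c_dn'^2+\frac34\,\frac{n'^2}m+(d-1)n'm\\
&\le c_dn^2+\frac{243}{256}\,\frac{n^2}m+\frac98\,dnm\le c_dn^2+\Big(\frac{243}{256}+\frac{27}{16}\Big)\sqrt d\,n^{3/2}\le r-1.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{t:series}
Let $d\ge4$, assume \eqref{e:range}, and let $W$ be general of dimension $r$.
\begin{enumerate}
\item If $\chr\kk\ne2$, then $L(z)=\sum_{j<d}e_jz^j$, and Conjecture \ref{conj} holds for $(n,r)$.
\item If $\chr\kk=2$, then
\[
L(z)=\sum_{j<d}e_jz^j+\sum_{\substack{h\ \mathrm{odd}\\ d/2\le h<d}}e_hz^{2h}.
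\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{t:free} and \ref{t:nil}, $W$ is $(d-1)$-free and $d$-nil. So $\dim L_j=e_j$ for $j<d$ by Lemma \ref{l:open}, and $B_j=J_j$ for $j\ge d$. Both formulas now follow from Lemma \ref{l:squares}.

Assume $\chr\kk\ne2$. Lemma \ref{l:open} gives $e_d\le\dim L_d=0$. Let $j\le d$ be the first index with $e_j\le0$. Then $\dim L_i=e_i$ for $i<j$, and $L_j=0$. As $L$ is generated by $L_1$ under brackets, $L_i=0$ for all $i\ge j$. This is the assertion of the conjecture.
\end{proof}

\begin{corollary}\label{c:count}
All but $O(n^{12/7})$ of the integers $r$ with $n^2/4<r<n^2/3$ satisfy \eqref{e:range} for some $d\ge4$. If $\chr\kk\ne2$, then Conjecture \ref{conj} holds for all but $O(n^{12/7})$ values of $r$. The implied constants are absolute.
\end{corollary}

\begin{proof}
Set $d_0=\lceil n^{1/7}\rceil+3$. Since $c_{d_0}-\frac14=\frac14\tan^2(\pi/2d_0)=O(n^{-2/7})$, there are $O(n^{12/7})$ integers between $n^2/4$ and $c_{d_0}n^2$. For $4\le d\le d_0$, the range \eqref{e:range} misses $O(\sqrt d\,n^{3/2})$ integers of the interval $[c_dn^2,c_{d-1}n^2]$. These add up to $O(d_0^{3/2}n^{3/2})=O(n^{12/7})$. The second assertion follows from Theorem \ref{t:series}, because the cases $r\le n^2/4$ and $r\ge(n^2-1)/3$ are proved in \cite[Section 3]{FL25}.
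\end{proof}

The failure in characteristic two is not confined to the ranges \eqref{e:range}.

\begin{proposition}\label{p:char2}
If $\chr\kk=2$ and $n^2/4<r<(n^2-1)/3$, then no Lie superalgebra with $n$ odd generators and $r$ quadratic relations has the Hilbert series predicted by Conjecture \ref{conj}. The smallest case is $(n,r)=(5,7)$.
\end{proposition}

\begin{proof}
The polynomial $1-nz+rz^2$ has no real root, so its reciprocal has a negative coefficient, see \cite[Section 3]{FL25}. By \eqref{e:ej} there is a first index $d$ with $e_d\le0$. The numbers
\[
e_1=n,\qquad e_2=\binom{n+1}2-r,\qquad e_3=n\Big(\frac{n^2-1}3-r\Big)
\]
are positive, so $d\ge4$. Let $h$ be the largest odd integer less than $d$. Then $h\ge3$ and $2h\ge d$, and the conjecture predicts $L_h\ne0$ and $L_{2h}=0$. But $\dim L_{2h}\ge\dim L_h$ by Lemma \ref{l:squares}.
\end{proof}

\section{Rate and slant for rings defined by general quadrics}\label{s:shifts}

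In this section $S=\kk[x_1,\dots,x_n]$ and $R=S/I$, where $I$ is generated by $N\ge1$ linearly independent quadrics. The characteristic is arbitrary.

\begin{chunk}\label{dual}
Take $V=S_1^*$, so that $F_2=S_2^*$, and let $W\subseteq F_2$ be the annihilator of $I_2$. Its dimension is
\[
r=\binom{n+1}2-N=\dim_\kk R_2.
\]
The correspondence $I_2\mapsto W$ is an isomorphism of Grassmannians, so general quadrics give a general $W$. The algebra $A=T/(W)$ is the Koszul dual of $R$. We have
\[
R_3^*=(W\otimes V)\cap(V\otimes W)=K_3\,,
\]
and hence $R_3=0$ if and only if $W$ is $3$-free. In this case $R(z)=1+nz+rz^2$, and a theorem of L\"ofwall \cite[Theorem 2.3]{Lo} gives
\begin{equation}\label{e:lofwall}
\Po_\kk^R(t,u)=\sum_{i,j}\beta_{i,j}t^iu^j=\frac{tA(tu)}{1+t-A(tu)R(-tu)}\,.
\end{equation}
\end{chunk}

The formulas for rate and slant in the next lemma are also a consequence of \cite[Proposition 3.6]{LSV}.

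\begin{lemma}\label{l:table}
Let $d\ge4$, and assume that $W$ is $(d-1)$-free but not $d$-free. Then $\beta_{i,j}\ne0$ if and only if $i\le j\le i+\lfloor i/(d-1)\rfloor$. Moreover,
\[
\rate(R)=1+\frac1{d-2}\qand\slant(R)=1+\frac1{d-1}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{e:euler} and \eqref{e:lofwall},
\[
\Po_\kk^R(t,u)=\frac{A(tu)}{1-t^{-1}K(tu)}=\sum_{s\ge0}t^{-s}A(tu)K(tu)^s.
\]
Thus $\beta_{i,i+s}$ is the coefficient of $z^{i+s}$ in $A(z)K(z)^s$. All coefficients of $A(z)$ are positive by Lemma \ref{l:notfree}. The series $K(z)$ has nonnegative coefficients and starts in degree $d$. Hence $\beta_{i,i+s}\ne0$ if and only if $i+s\ge sd$, that is, $i\ge s(d-1)$. For $s\ge1$ and $i\ge s(d-1)$, the quotients $s/i$ and $s/(i-1)$ are largest at $s=1$ and $i=d-1$. This gives the slant and the rate.
\end{proof}

\begin{theorem}\label{t:shifts}
Let $R$ be defined by $N$ general quadrics in $n$ variables, and assume that $r=\binom{n+1}2-N$ satisfies \eqref{e:range} for some $d\ge4$. Then $R_3=0$ and
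\[
t_i(R)=i+\Big\lfloor\frac i{d-1}\Big\rfloor\quad\text{for all } i\ge0,\qquad\rate(R)=1+\frac1{d-2}\,,\qquad\slant(R)=1+\frac1{d-1}\,.
\]
The Poincar\'e series of $\kk$ is the rational function \eqref{e:lofwall}, with $R(z)=1+nz+rz^2$ and $A(z)=\Exp L(z)$ for the polynomial $L(z)$ of Theorem \ref{t:series}.
\end{theorem}

\begin{proof}
By Theorems \ref{t:free} and \ref{t:nil}, $W$ is $(d-1)$-free but not $d$-free. Apply \ref{dual}, Lemma \ref{l:table} and Theorem \ref{t:series}.
\end{proof}

We now let the number of variables grow. For each $n$, let $R^{(n)}$ be defined by $N_n$ general quadrics in $n$ variables.

\begin{corollary}\label{c:steps}
Assume that $N_n/n^2\to\gamma$ with $1/6<\gamma<1/4$, and that
\[
\kappa=\frac\pi{2\arctan\sqrt{1-4\gamma}}
\]
is not an integer. Then for all large $n$ the conclusions of Theorem \ref{t:shifts} hold for $R^{(n)}$, with $d=\lceil\kappa\rceil$.
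\end{corollary}

\begin{proof}
We have $\kappa>3$ and $r/n^2\to\frac12-\gamma=\frac14\big(1+\tan^2(\pi/2\kappa)\big)$. This limit lies strictly between $c_d$ and $c_{d-1}$, so \eqref{e:range} holds for all large $n$.
\end{proof}

The next statement contains \cite[Corollary 5.9]{LSV} and does not assume Conjecture \ref{conj}. By \ref{general}, it also applies to quadrics with algebraically independent coefficients.

\begin{corollary}\label{c:one}
If $\liminf N_n/n^2\ge1/4$, then $\rate(R^{(n)})$ and $\slant(R^{(n)})$ tend to $1$. If $N_n\ge n^2/4-O(n^{3/2})$, then both are $1+O(n^{-1/4})$.
\end{corollary}

\begin{proof}
If $W$ is $d$-free with $d\ge3$, then $1\le\slant(R)\le\rate(R)\le1+1/(d-1)$. This follows from Lemma \ref{l:table} when $K\ne0$, and $R$ is Koszul by \eqref{e:lofwall} when $K=0$. In the first case of the corollary, Theorem \ref{t:free} applies to each fixed $d$ for all large $n$. In the second case $r\le n^2/4+O(n^{3/2})$. Since $c_d-\frac14\ge\pi^2/(16d^2)$, the theorem applies with $d=\lfloor\varepsilon n^{1/4}\rfloor$ for a small constant $\varepsilon>0$ and all large $n$.
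\end{proof}

\begin{remark}\label{r:gaps}
Fix $d\ge4$, let $n$ be large, and suppose that $r$ lies in the gap
\[
c_dn^2-3n^{3/2}<r<c_dn^2+3\sqrt d\,n^{3/2}.
\]
By Theorems \ref{t:free} and \ref{t:nil}, a general $W$ is $(d-1)$-free and $(d+1)$-nil, and it is not $(d+1)$-free. When $\chr\kk\ne2$, this determines $\dim L_j$ for every $j\ne d$. In any characteristic, $\rate(R)$ is either $1+1/(d-2)$ or $1+1/(d-1)$. Our argument does not determine $\dim L_d$ here. The gap comes from the rounding in Lemma \ref{l:numbers} and from the treatment of relations inside a single block.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An1} D.~J. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem{An2} D.~J. Anick, \emph{Generic algebras and CW complexes}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 247--321.

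\bibitem{Av} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{Ba} J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, in: Algebra, algebraic topology and their interactions, Lecture Notes in Math. 1183, Springer, 1986, 79--100.

\bibitem{FL02} R.~Fr\"oberg and C.~L\"ofwall, \emph{Koszul homology and Lie algebras with application to generic forms and points}, Homology Homotopy Appl. \textbf{4} (2002), no.~2, 227--258.

\bibitem{FL25} R.~Fr\"oberg and C.~L\"ofwall, \emph{Generic forms and algebras}, arXiv:2504.13591.

\bibitem{HLSZ} K.~He, Q.~Li, X.~Sun and J.~Zhang, \emph{Quantum Lov\'asz local lemma: Shearer's bound is tight}, in: Proc. 51st ACM Symposium on Theory of Computing, 2019, 461--472.

\bibitem{HL} M.~Hochster and D.~Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra \textbf{15} (1987), 227--239.

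\bibitem{IS} N.~Iyudu and S.~Shkarin, \emph{Asymptotically optimal $k$-step nilpotency of quadratic algebras and the Fibonacci numbers}, Combinatorica \textbf{37} (2017); arXiv:1601.00554.

\bibitem{LSV} D.~Limbu, L.~M. \c{S}ega and A.~Vraciu, \emph{A study of maximal shifts in the minimal graded free resolution of the residue field}, arXiv:2606.07456.

\bibitem{Lo} C.~L\"ofwall, \emph{On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra}, in: Algebra, algebraic topology and their interactions, Lecture Notes in Math. 1183, Springer, 1986, 291--338.

\bibitem{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{Mo} R.~Movassagh, E.~Farhi, J.~Goldstone, D.~Nagaj, T.~J. Osborne and P.~W. Shor, \emph{Unfrustrated qudit chains and their ground states}, Phys. Rev. A \textbf{82} (2010), 012318.

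\bibitem{Wi} J.~Wisliceny, \emph{Zur Darstellung von pro-$p$-Gruppen und Lieschen Algebren durch Erzeugende und Relationen}, Math. Nachr. \textbf{102} (1981), 57--78.

\end{thebibliography}

\end{document}
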